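\documentclass[10pt]{amsart}

\usepackage{amssymb,array}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Al}{{\mathsf A}}
\newcommand{\Sy}{{\mathsf S}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\renewcommand{\bar}{\overline}

\begin{document}

\title{Linear groups generated by elements of age less than one}
\author{Claude}
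\date{Autonomous unpublished manuscript}


\maketitle

Suppose that a finite group $G$ acts on a smooth projective Calabi-Yau variety $X$ over $\C$. Koll\'ar and Larsen proved that $X/G$ is uniruled exactly when some element fixes a point and acts on the tangent space there with age strictly between $0$ and $1$ \cite[Thm.~2]{KL}. This led them to study the linear groups that such elements generate. Here we give the complete list of the irreducible ones, in every dimension.

\begin{defn}
Put $e(x)=e^{2\pi ix}$. If $g\in\GL(V)$ has finite order and eigenvalues $e(r_1),\dots,e(r_n)$ with $0\le r_j<1$, we call the $r_j$ the \emph{angles} of $g$, and their sum is $\age(g)$. Let $\age^*(g)$ be the least age of a scalar multiple of $g$. It is attained by a multiple that has the eigenvalue $1$. We call $g$ \emph{exceptional} if $0<\age^*(g)<1$. Unlike the notion of the same name in \cite{KL}, this depends only on the image of $g$ in $\PGL(V)$.

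The image in $\PGL(V)$ of a finite group $G\subset\GL(V)$ is written $\bar G$. Two groups are \emph{projectively equivalent} if their images are conjugate. A group is of \emph{reflection type} if it is projectively equivalent to a group generated by pseudoreflections.
\end{defn}

Thus $\bar G$ is generated by exceptional elements iff $G$ is projectively equivalent to a group generated by elements of age $<1$.

An irreducible pair $(G,V)$ is a \emph{basic non-RT pair} if $G$ has non-scalar elements of age $<1$ and is generated by the conjugacy class of each of them. (We follow \cite{GT} in disregarding scalars here.) Koll\'ar and Larsen showed that, up to projective equivalence, all but finitely many basic pairs are of reflection type, and they found one exception \cite[Thm.~8]{KL}. Guralnick and Tiep showed that the exceptions have dimension $\le4$, and gave more examples \cite[Thm.~1.7]{GT}. They also proved structure theorems for the irreducible groups generated by elements of age $\le 1$. These apply in dimension $\ge11$, or in dimension $\ge9$ if an exceptional element is present \cite[Thms.~1.4, 1.5]{GT}, and are supplemented by a description in dimensions $4$ to $10$. Both papers rely on the classification of finite simple groups.

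Our list contains two infinite families of monomial groups. Recall that $G(m,1,n)$ consists of the monomial matrices whose nonzero entries lie in the group $\mu_m$ of $m$th roots of unity.

\begin{defn}
For $x\in G(m,1,n)$, write the product of the nonzero entries as $e(\psi(x)/m)$, with $\psi(x)\in\Z/m\Z$. For an even divisor $k$ of $m$, let $G^-(m,k,n)$ be the group of those $x$ for which $e(\psi(x)/k)$ is the sign of the underlying permutation.

The group $\GL_2(\F_3)$ acts by monomial $4\times4$ matrices on the odd functions on $\F_3^2$. Let $G^\times(m)$ be the group of monomial matrices whose entrywise $m$th power is one of these matrices.
\end{defn}

\begin{thm}\label{main}
Let $G\subset\GL_n(\C)$ be a finite irreducible group, $n\ge2$. Then $\bar G$ is generated by exceptional elements iff $G$ is of reflection type or is projectively equivalent to one of the following:
\begin{enumerate}
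\item $G^-(m,k,n)$, where $n\ge4$ and $k$ is an even divisor of $\gcd(m,n)$ with $k<m$;
\item $G^\times(m)$, where $m\ge2$ and $n=4$;
\item one of the $19$ primitive groups of Table 1.
\end{enumerate}
None of the groups in {\rm (1)--(3)} is of reflection type.
\end{thm}

\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|l|}
\hline
$n$&$\bar G$\\
\hline
$3$&$3^2{:}4$,\quad $3^2{:}Q_8$\\
\hline
$4$&the six products $X\times Y$ with $X,Y\in\{\Al_4,\Sy_4,\Al_5\}$,\quad $\Al_4\wr2$,\quad $\Sy_4\wr2$,\\
&$2^4.\Al_5$,\quad $2^4.\Sy_5$,\quad $2^4.\Al_6$,\quad $\Al_6$,\quad $\Al_7$\\
\hline
$6$&$\Sy_4\times\bar G_{25}$,\quad $\Al_5\times\bar G_{25}$\\
\hline
$8$&$\Al_5\times\bar G_{32}$,\quad $\Al_5\times\Al_5\times\Al_5$\\
\hline
\end{tabular}
\smallskip\\ Table 1
\end{center}

Here $G_j$ is the reflection group with number $j$ in \cite{ST}. Products act on tensor products, with the factors $\Al_4,\Sy_4,\Al_5$ inside $\PGL_2(\C)$. The groups with $n=3$ lie in the Hessian group $\bar G_{25}$. The groups $2^4.H$ lie in $\bar G_{31}=2^4.\Sy_6$, and are not conjugate to subgroups of $\bar G_{29}$.

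The theorem determines the finite set of exceptions in \cite[Thm.~8]{KL}. What is new in the next statement is the completeness of the list.

\begin{cor}\label{basic}
Up to projective equivalence, exactly five basic non-RT pairs are not of reflection type. They have dimension $4$, and $\bar G$ is $2^4.\Al_5$, $2^4.\Sy_5$, $2^4.\Al_6$, $\Al_6$ or $\Al_7$.
\end{cor}

For primitive groups no assumption on generators is needed.

\begin{thm}\label{one}
Let $G\subset\GL_n(\C)$ be a finite primitive group that contains an exceptional element. If $n=5$, $n=7$ or $n\ge9$, then $G$ is of reflection type.
\end{thm}

The age cannot increase on passing to a subrepresentation. Theorem~\ref{main} therefore applies to each constituent of a reducible group, for instance of the subgroup of a point stabilizer that is responsible for the uniruledness of $X/G$.

\begin{cor}
Let $G\subset\GL(V)$ be any finite group generated by elements of age $<1$. On each irreducible constituent of $V$, it acts as a group of reflection type or as one of the groups of Theorem~\ref{main}. Each nonabelian composition factor of $G$ is alternating or is one of $\PSL_2(7)$, $\PSp_4(3)$, $\mathrm{PSU}_4(3)$, $\mathrm{Sp}_6(2)$, $\Omega_8^+(2)$.\qed
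\end{cor}

We do not determine how the constituents can be combined, and we do not treat elements of age exactly $1$.

The proofs avoid the classification of finite simple groups. Using an invariant lattice, we attach a number $d(U)$ to each subspace $U$. Primitivity gives a lower bound for $d(U)$ (Theorem~\ref{iso}), while an exceptional element produces subspaces with $d(U)$ small. The classifications that we do use are those of the reflection groups \cite{ST} and of the primitive groups of degree at most $6$ \cite{Bli,Bra,Lin}. In degrees $5$ and $6$ we need them only for elements of prime order $\ge7$.

\section{Invariant lattices}

In Sections 1--3, $G\subset\GL(V)$ is finite and primitive, and $n=\dim V\ge2$. So $V$ is isotypic for every normal subgroup, and abelian normal subgroups are scalar. We write $\omega=e(1/3)$ and $\zeta=e(1/5)$.

Let $K$ be the cyclotomic field generated by $e(1/(60|G|))$, with ring of integers $\cO$. We realize $V$ over $K$ and enlarge $G$ by the roots of unity in $K$. By averaging, $V$ has an invariant Hermitian form that is positive definite under every embedding of $K$. Fix a $G$-stable $\cO$-lattice $L$, with dual lattice $L^*$. Its isometry group $\widehat G$ is finite and contains $G$. Subspaces are defined over $K$, and $P_U$ is the orthogonal projector onto $U$.

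For an algebraic number $\alpha$, let $\nm\alpha$ be the geometric mean of the absolute values of its conjugates. This is multiplicative, and is $\ge1$ on nonzero algebraic integers. If $\xi$ is a root of unity of order $q>1$, then $\nm{1-\xi}=p^{1/\phi(q)}$ when $q$ is a power of a prime $p$. Otherwise $1-\xi$ is a unit.

\begin{defn}
For a subspace $U\subset V$, set
$$
d(U)=\bigl[L:(L\cap U)\oplus(L\cap U^\perp)\bigr]^{1/[K:\Q]}.
$$
Let $d_c$ be the minimum of $d(U)$ over the subspaces of dimension $c$. Thus $d_c=d_{n-c}$ and $d_0=1$. We call $U$ \emph{proper} if $U\ne0,V$, and \emph{thick} if its dimension and codimension are both $\ge2$.
\end{defn}

For a lattice $M\subset V$ of any rank, let $D(M)$ be the $[K:\Q]$th root of the norm of its discriminant ideal, the ideal generated locally by the Gram determinant. The lattice $P_UL$ is the dual of $L^*\cap U$, and it contains $L\cap U$ with index $d(U)^{[K:\Q]}$. Hence
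\begin{equation}\label{height}
d(U)^2=D(L\cap U)\,D(L^*\cap U).
\end{equation}
So $d$ is a symmetrized form of the height of a subspace \cite{Sch}. We begin with upper bounds.

\begin{lem}\label{upper}
\begin{enumerate}
\item Let $y\in\widehat G$ have eigenvalues in $K$, with multiplicities $m_\lambda$, and let $U$ be a sum of eigenspaces of $y$. Then $d(U)^{[K:\Q]}$ divides the norm of $\prod(\lambda-\lambda')^{\min(m_\lambda,m_{\lambda'})}$, where $\lambda$ runs over the eigenvalues on $U$ and $\lambda'$ over those on $U^\perp$.
\item If $U$ is not thick and $\epsilon P_U$ preserves $L$, where $0\neq\epsilon\in\cO$, then $d(U)\le\nm\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Localize at a prime of $\cO$. The module $Q=L/\bigl((L\cap U)\oplus(L\cap U^\perp)\bigr)$ is a quotient of $P_UL$. So it has a filtration with one step for each $\lambda$, that step being generated by $m_\lambda$ elements and killed by $y-\lambda$. There is a similar filtration indexed by the $\lambda'$. The steps of the common refinement are killed by $\lambda-\lambda'$ and generated by $\min(m_\lambda,m_{\lambda'})$ elements. This proves (1). In (2), $Q$ is cyclic and killed by $\epsilon$.
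\end{proof}

\begin{say}[Pairs of subspaces]\label{pairs}
Let $P,P'$ be the projectors onto $U,U'$. Over $\C$, the space $V$ is the orthogonal sum of the joint eigenspaces of $P,P'$ and of $t$ invariant planes, which we call \emph{blocks}. On the $j$th block, $P$ and $P'$ have rank one and $PP'$ has trace $x_j\in(0,1)$. The $x_j$ are the eigenvalues of $PP'$ other than $0,1$, so all their conjugates lie in $(0,1)$ too. We say that $U$ and $U'$ \emph{cross} if $t>0$, that is, if $PP'\ne P'P$.

Every proper $U$ crosses one of its $G$-translates. Otherwise $G$ would permute the joint eigenspaces of the conjugates of $P$.

Projecting orthogonally away from $U\cap U'$ and computing Gram determinants, we get
$$
D(L\cap U\cap U')\,D\bigl((L\cap U)+(L\cap U')\bigr)=D(L\cap U)\,D(L\cap U')\,\nm{\textstyle\prod(1-x_j)}.
$$
This is the computation behind the submodularity of covolumes, cf.\ \cite{Gra}. It also holds for $L^*$, so (\ref{height}) gives
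$$
d(U\cap U')\,d(U+U')\le d(U)\,d(U')\,\nm{\textstyle\prod(1-x_j)}.
$$
Replacing $U'$ by $U'^\perp$ replaces $1-x_j$ by $x_j$. By the inequality of the means, $\nm{\prod x_j}^{1/t}+\nm{\prod(1-x_j)}^{1/t}\le1$.

Now let $U$ be proper of dimension $c$, and let $U'$ be a translate crossing it. Put $a=\dim(U\cap U')$, $b=\dim(U\cap U'^\perp)=\dim(U^\perp\cap U')$ and $f=\dim(U^\perp\cap U'^\perp)$. We obtain
\begin{equation}\label{cross}
(d_ad_f)^{1/t}+d_b^{2/t}\le d(U)^{2/t},\qquad c=a+b+t,\quad n=a+2b+f+2t.
\end{equation}
\end{say}

\begin{thm}\label{iso}
Put $[j]=\sin\frac{j\pi}{n+2}\big/\sin\frac{\pi}{n+2}$. Then $d_c\ge[c+1]$ for $0\le c\le n$.
\end{thm}

\begin{proof}
Suppose that the minimum of $d_c/[c+1]$ is less than $1$, and take the smallest $c$ attaining it. Then $0<c\le n/2$. Apply (\ref{cross}) to a subspace with $d(U)=d_c$, and note that $a<c$ and $a\le f$. With $A=[a+1][f+1]$ and $B=[b+1]^2$, we find
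$$
(A^{1/t}+B^{1/t})^t<[c+1]^2.
$$
We show that this is impossible. The identities $[i]^2-[j]^2=[i+j][i-j]$ and $[j]=[n+2-j]$ give
$$
[c+1]^2=A+[b+t]^2=B+[a+t][f+t].
$$
Suppose that $b,f\ge1$. Since $[j]/j$ decreases with $j$, we have $[b+t]^2\le\frac14(t+1)^2B$ and $[a+t][f+t]\le\frac12t(t+1)A$. Therefore
$$
[c+1]^2\le\max(A,B)+(2^t-1)\min(A,B)\le(A^{1/t}+B^{1/t})^t.
$$

Otherwise $\min(A,B)=1$ and $[c+1]^2=Y+[t]^2$, where $Y=\max(A,B)$. Pairing the terms of the binomial expansion, we see that it suffices to prove
$$
[t]^2\le1+(2^t-2)\sqrt Y.
$$
As $[t]\le t$, this is clear unless $t=2,3,4$. For these $t$ and $n=2t$, the left side is $3$, $3+2\sqrt2$, $5+2\sqrt5$, which is small enough. If $n>2t$, then $Y\ge[2]>1.8$, which suffices for $t=3,4$ and for $(t,n)=(2,5)$. If $t=2$ and $n\ge6$, then $a+2b+f\ge2$, so $Y\ge[3]>9/4$.
\end{proof}

In particular, $P_U$ never preserves $L$ when $U$ is proper. We shall use the lower bounds of Table 2 without further comment.

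\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
&$n\ge3$&$n\ge4$&$n\ge5$&$n\ge6$&$n\ge7$\\
\hline
$U$ proper&$1.61$&$\sqrt3$&$1.80$&$1.84$&$1.87$\\
$U$ thick&&$2$&$2.24$&$2.41$&$2.53$\\
$3\le\dim U\le n-3$&&&&$2.61$&$2.87$\\
\hline
\end{tabular}
\smallskip\\ Table 2. Lower bounds for $d(U)$. Note that $\sqrt5<2.24$.
\end{center}

\begin{lem}\label{line}
Let $h\in G$ be non-scalar of prime order $p$. Write a vector $u\ne0$ as a sum $u_1+\dots+u_s$ of nonzero eigenvectors with distinct eigenvalues. Let $M$ be their span, and put $w_j=\langle u_j,u_j\rangle/\langle u,u\rangle$.
\begin{enumerate}
\item We have $d(M)\le d(Ku)^s\,\nm{w_1\cdots w_s}\,p^{s(s-1)/(p-1)}$.
\item One can choose $u$ with $d(Ku)=d_1$ and $s\ge2$. Then
$$
d_s\le(d_1/s)^s\,p^{s(s-1)/(p-1)}\quad\text{and}\quad s\le p^{2(s-1)/(p-1)}.
$$
Moreover $s\le\nm\epsilon^2$ whenever $0\ne\epsilon\in\cO$ and $\epsilon P$ preserves $L$ for every eigenprojector $P$ of $h$.
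\end{enumerate}
\end{lem}

\begin{proof}
If $L\cap Ku=\mathfrak au$, then $L\cap M$ contains $\bigoplus_{j=0}^{s-1}\mathfrak a h^ju$. The Gram determinant of the $h^ju$ is $\langle u,u\rangle^sw_1\cdots w_s\,\Delta\bar\Delta$, where $\Delta$ is the Vandermonde determinant of the $s$ eigenvalues. The same applies to $L^*$, so (1) follows from (\ref{height}).

The translates of a nonzero vector cannot all be eigenvectors of $h$, since the conjugates of $h$ would then commute. So $u$ exists as in (2). The $w_j$ are totally positive with sum $1$, hence $\sum\nm{w_j}\le1$. This gives the first inequality. Since $\epsilon P$ preserves $L$ and $\bar\epsilon P$ preserves $L^*$, we have
$$
d_1\le d(Ku_j)\le\nm\epsilon^2\,\nm{w_j}\,d_1.
$$
Summing over $j$ gives $s\le\nm\epsilon^2$. The same argument works with $\epsilon=(1-e(1/p))^{s-1}$, because then $\epsilon u_j\in\cO[h]u$.
\end{proof}

The next two lemmas use auxiliary polynomials, as in the study of totally positive algebraic integers of small trace \cite{Smy}.

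\begin{lem}\label{aux}
Suppose that $\epsilon P$ and $\epsilon P'$ preserve $L$, where $0\ne\epsilon\in\cO$, and let $x$ be one of the $x_j$ of (\ref{pairs}). Then $\epsilon^2x$ is an algebraic integer. If $x\ne1/2$, then $\nm\epsilon^2\ge\sqrt5$, with equality only if $x=(5\pm\sqrt5)/10$.
\end{lem}

\begin{proof}
The number $\epsilon^2x$ is an eigenvalue of an endomorphism of $L$. So if $x\neq1/2$, then $\epsilon^{10}x^2(1-x)^2(2x-1)$ is a nonzero algebraic integer. On $[0,1]$ we have $x^2(1-x)^2|2x-1|\le5^{-5/2}$, with equality only where $x(1-x)=1/5$.
\end{proof}

\begin{lem}\label{five}
If $n\ge5$, no $h\in G$ has exactly the eigenvalues $1,\zeta,\zeta^2$, with $\zeta^2$ of multiplicity one.
\end{lem}

\begin{proof}
Let $P_0,P_1,P_2$ be the eigenprojectors and put $\varpi=1-\zeta$. Each $\varpi^2P_j$ preserves $L$. Let $Ku$ be any translate of the $\zeta^2$-eigenline, with projector $P$. Then $d(Ku)\le\sqrt5$. The numbers $a_j=5\tr(P_jP)$ are totally nonnegative algebraic integers with sum $5$. We apply Lemma~\ref{line}(1) to $u$. If $s\ge2$, then $M$ is thick, so $d(M)>\sqrt5$.

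Suppose that $s=2$, and put $w=w_1w_2$. Then $\nm w>1/5$. If $\lambda_1,\lambda_2$ are the two eigenvalues involved, then $w_1=\tr\bigl((h-\lambda_2)P\bigr)/(\lambda_1-\lambda_2)$ lies in $\varpi^{-3}\cO$. So $\varpi^2(5w-1)$ is a nonzero algebraic integer. But $w|5w-1|\le1/16$ on $[0,1/4]$, whence $\nm w\le\sqrt5/16<1/5$. Thus $s\ne2$.

Suppose that $s=3$. Then $\nm{a_0a_1a_2}>\sqrt5$. On the other hand, any three positive real numbers with sum $5$ satisfy
$$
\textstyle\prod a_j|a_j-1|<\sqrt5.
$$
Indeed, the product is at most $(10/9)^3$ if none of them is below $1$, and at most $20/16$ if two are. If just one of them, say $c$, is below $1$, then the product is at most $c(1-c)(5-c)^2(3-c)^2/16$, whose maximum on $[0,1]$ is $2.16\ldots$.

It follows that $\nm{\prod(a_j-1)}<1$, so some $a_j$ equals $1$. By Kronecker's theorem, the other two are $2\pm(\xi+\xi^{-1})$ for a root of unity $\xi$. Their product is $|1-\xi^2|^2$, so $\xi^2$ has order $2$ or $3$. Hence $(a_0,a_1,a_2)$ is a permutation of $(1,2,2)$ or $(1,1,3)$.

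We conclude that $\tr(PP')$ is rational for any two conjugates $P,P'$ of $P_2$. Choose $u$ with $s=3$ and take $P'=hPh^{-1}$. Then
$$
25\tr(PP')=a_0^2+a_1^2+a_2^2+a_1(a_0+a_2)(\zeta+\zeta^{-1})+a_0a_2(\zeta^2+\zeta^{-2}).
$$
This is rational only for $(a_0,a_1,a_2)=(2,1,2)$, and then $5\tr(PP')=1$. But we have now shown that $a_2$ is always $0$, $2$ or $5$, so these are the only possible values of $5\tr(PP')$.
\end{proof}

\section{Eigenvalues of exceptional elements}

Let $g\in G$ be exceptional. We scale it so that $\age(g)<1$ and $1$ is an eigenvalue, and we examine the primes dividing its order one at a time.

\begin{say}[Layers]
Let $p$ divide the order of $g$, and let $q$ be the order of the $p$-part $g_p$. Put $h=g_p^{q/p}$, a non-scalar element of order $p$, and $\varpi=1-e(1/q)$. If an eigenvalue of $g$ has $p$-part $e(j/q)$, its \emph{label} is $j$ modulo $p$. The labels that occur index the eigenspaces of $h$. For a set $A$ of labels, let $U_A$ be the sum of the corresponding eigenspaces.

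A \emph{cluster} is the set of eigenvalues of $g$ with a given prime-to-$p$ part. For each $i\ge1$, the members of a cluster that have multiplicity $\ge i$ form a \emph{layer}. The layers partition the multiset of eigenvalues. The angles in a layer have the form
$$
r,\ r+j_1/q,\ r+j_2/q,\ \dots
$$
with integers $0<j_1<j_2<\cdots$. We call $\sum j_i$ the \emph{weight} of the layer. A \emph{pair} is a two-element subset of a layer; pairs from different layers are counted separately. A layer has at most as many pairs as its weight, with equality only if $j_i=i$ for all $i$. Thus
\begin{equation}\label{budget}
\text{number of pairs}\ \le\ \text{total weight}\ \le\ q\age(g)\ <\ q.
\end{equation}
Let $k$ be the largest size of a layer, and let $\delta(A)$ be the number of pairs in which exactly one member has its label in $A$.
\end{say}

\begin{lem}\label{layers}
We have $d(U_A)\le\nm\varpi^{\delta(A)}$, and $\varpi^{k-1}P_{U_A}$ preserves $L$. In particular, every label occurs in a pair, and $k\ge2$.
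\end{lem}

\begin{proof}
Since $pP_{U_A}\in\cO[h]$, only the primes $\mathfrak p$ above $p$ matter. Eigenvalues in different clusters differ by a $\mathfrak p$-unit. Eigenvalues in the same cluster with different labels differ by $\varpi$ times a unit. So the first claim follows from Lemma~\ref{upper}(1).

The lattice $L_{\mathfrak p}$ is a direct sum of parts indexed by the clusters. On the part of a cluster containing $\lambda$, put $y=(1-g/\lambda)/\varpi$. This operator has at most $k$ eigenvalues, and they are integral. Two of them are congruent modulo $\mathfrak p$ iff the labels agree. By the Chinese remainder theorem, $P_{U_A}$ is there a polynomial in $y$ of degree $<k$ over $\cO_{\mathfrak p}$.
\end{proof}

\begin{lem}\label{list}
If $p=2$, then $k\ge q/4+1$ and $q\le16$. If $p$ is odd, then $(q,k)$ is one of
\begin{gather*}
(3,2),\ (9,4),\ (5,2),\ (5,3),\ (25,6),\ (25,7),\\
(7,3),\ (7,4),\ (11,4),\ (11,5),\ (13,5).
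\end{gather*}
For $p=7,11,13$, the number $s$ of Lemma~\ref{line}(2) is at least $3,4,5$ respectively.
\end{lem}

\begin{proof}
By (\ref{budget}), $k(k-1)<2q$. Put $E=p^{2(k-1)/\phi(q)}$. Lemmas~\ref{line} and \ref{layers} give $2\le s\le E$, and the assertion for $p=2$ follows. For odd $p$, Lemma~\ref{aux} also gives $E\ge\sqrt5$.

The function $F(x)=\log x/(x-1)$ is decreasing, and Lemma~\ref{line} says that $F(s)\le2F(p)$. This yields the stated bounds for $s$, and $s\ge7$ for $p\ge17$.

Let $q=p$. Then $F(k)\le2F(p)$ as well: if $k\ge s$ by monotonicity, and if $k<s$ because $k<E$. So $k$ obeys the same lower bounds as $s$, which gives the list for $p\le13$. If $p\ge17$, then $k\ge7$, and $p\ge\binom k2+1$ implies $k\log k\le4\log\bigl(\binom k2+1\bigr)$. This is false for $k=7$, and false for $k\ge8$ because $\binom k2+1<k^2$.

Let $q=p^a$ with $a\ge2$ and $p$ odd. From $k-1<\sqrt{2q}$ we get $\log E<2\sqrt2\,F(p)\,p^{1-a/2}$. This gives $E<3\le s$ if $p\ge7$, and $E<2$ if $p\le5$ and $q\ge81$. If $q=27$, then $k\le7$ and $E\le3^{2/3}<\sqrt5$. For $q=9$ and $q=25$, the bound $E\ge\sqrt5$ leaves the listed values of $k$.
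\end{proof}

We need two classical facts.

\begin{say}[Classical results]\label{classical}
(a) In a primitive group, an element whose eigenvalues all lie less than $60^\circ$ away from one of them is scalar \cite{Bli}. So if $p=7$, the set of labels is not a three-term arithmetic progression modulo $7$.

(b) Suppose that $n=5$ or $6$, that $G$ preserves no tensor decomposition of $V$, and that $h\in G$ is non-scalar of prime order $p\ge7$. Then $h$ has $n$ distinct eigenvalues. If $n=5$, then $p=11$, $\bar G=\PSL_2(11)$, and the exponents of the eigenvalues are an affine image of the set of nonzero squares modulo $11$.

Statement (b) is read off from the lists of Brauer \cite{Bra} and Lindsey \cite{Lin}; the latter is reproduced in \cite[\S3]{CS1}. In degree $6$, the primes $p>7$ occur only for the Weil representations of $\SL_2(11)$ and $\SL_2(13)$. All elements of order $7$ and determinant $1$ in the listed groups have trace $-1$, see \cite{Atlas}.
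\end{say}

Tensor decompositions are understood to have factors of dimension $\ge2$, unless stated otherwise. Call $L$ \emph{special} if $(1-i)P_U$ or $(1-\zeta)P_U$ preserves $L$ for some proper $U$.

\begin{prop}\label{spectra}
Assume that $n\ge5$, that $L$ is not special, and that $G$ preserves no tensor decomposition. Then either a power of $g$ is, up to sign, a reflection, or $g$ has eigenvalues $\omega,\omega,1,\dots,1$.
\end{prop}

\begin{proof}
We go through the cases of Lemma~\ref{list}, using (\ref{budget}) and Lemma~\ref{layers}.

\emph{The prime $2$.} There are two labels; let $A$ consist of one of them. If $q=2$, then $\delta(A)=1$. If $q\ge4$, then $k\ge q/4+2$, because $L$ is not special. So $(q,k)$ is $(4,3)$, $(8,4)$ or $(16,6)$. A layer of size $k$ contributes at most $k^2/4$ to $\delta(A)$. A further pair can exist only for $q=8$; there is then just one, and $n\ge6$. Hence $d(U_A)\le2^{9/8}<2.24$, or else $n\ge6$ and $d(U_A)\le2^{5/4}<2.41$. Thus $U_A$ is not thick, and $\pm h$ is a reflection. From now on we may assume that $g$ has odd order.

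\emph{The cases $q=9$ and $q=25$.} Let $q=9$. The layer of size $4$ has at most five pairs with distinct labels, and there are at most two other pairs. If three labels occur, one of them therefore has $\delta\le4$. If only two occur, this layer has weight $8$, and again $\delta\le4$. Since $3^{4/6}<2.24$, the eigenspace of this label is not thick. Lemma~\ref{upper}(2) then gives $d\le\sqrt3$, which is impossible.

Let $q=25$. As $L$ is not special, $k=7$. If three members of the large layer had the same label, its weight would be at least $25$. So some label occurs in it exactly once, and has $\delta\le6+3$. Since $5^{9/20}<2.24$, Lemma~\ref{upper}(2) gives $d\le5^{6/20}<1.8$, which is impossible.

\emph{The case $q=5$.} Here $k=3$. Outside the large layer there is at most one pair. Every label has $\delta\ge2$, so there are only three labels. A label with $\delta=2$ has $d\le\sqrt5$, so its eigenspace is a line. As $n>3$, the extra pair exists. It has weight $1$, and the large layer has weight $3$. So the labels are consecutive, and one of the two outer labels has $\delta=2$. This contradicts Lemma~\ref{five}, applied to a scalar multiple of $h^{\pm1}$.

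\emph{The primes $p\ge7$, when $n\le6$.} By (\ref{classical}.b) the $n$ eigenvalues of $g$ have distinct $p$-parts. For any other prime the clusters would be singletons, so $g$ has order $p$ and $k=n$. Hence $n=5$ and $p=11$, and the five labels are consecutive. But the nonzero squares modulo $11$ form a difference set, so they are not an arithmetic progression. In the remaining cases with $p\ge7$ we may thus assume $n\ge7$.

\emph{The case $(7,3)$.} In Lemma~\ref{line}(2) we have $3\le s\le7^{2/3}$. So $s=3$ and $2.87\le7(d_1/3)^3$, which gives $d_1>2.2>7^{2/6}$. Thus every label has $\delta\ge3$. There are at most six pairs, hence at most four labels.

If there are four, the three pairs outside a layer of size $3$ must join the fourth label to each of the other three. They then form three layers of weight $1$. This is impossible, as a residue has only two neighbors. If there are three labels, then by (\ref{classical}.a) their differences are $\pm1,\pm2,\pm3$. The large layer has weight $\ge4$, so there are at most two further pairs. If there are two, both have weight $1$ and join the same two labels. In any case some label has $\delta=2$, a contradiction.

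\emph{The primes $11$ and $13$.} In Lemma~\ref{line}(2), $s=4$ in the case $(11,4)$, and $s=5$ in the case $(13,5)$. In the case $(11,5)$ there are only five labels, so $s=4$ or $5$. From $d_4\ge2.87$ and $d_5\ge2.53$ we get $d_1>2.3$ for $p=11$, and $d_1>2.5$ for $p=13$.

It follows that every thick $U$ has $d(U)>\sqrt7$. By Table 2 we need only consider planes, and for these (\ref{cross}) gives one of
$$
d(U)\ge1+\sqrt{d_4},\qquad d(U)^2\ge1+d_1d_3,\qquad d(U)^2\ge d_1^2+d_4.
$$
Since $\nm\varpi^4<\sqrt7$, the space $U_A$ is not thick when $\delta(A)\le4$. In particular, the eigenspace of a label with $\delta\le4$ is a line.

In the case $(13,5)$ there are at most two pairs outside the large layer. So some label has $\delta=4$, and $d_1\le13^{1/3}<2.5$, a contradiction. In the case $(11,5)$ all five labels have $\delta=4$, forcing $n=5$.

In the case $(11,4)$ every label has $\delta\ge4$, because $11^{3/10}<2.3$. There are at most ten pairs, so five labels would again force $n=5$. Hence there are four labels. Each occurs in at least two layers, so its eigenspace is not a line, and $\delta\ge5$. There are then exactly ten pairs, and every layer consists of consecutive labels. Call the labels $0,1,2,3$. The four pairs outside the large layer must involve each label twice, so they are $\{0,1\}$ twice and $\{2,3\}$ twice. Now $A=\{0,1\}$ has $\delta(A)=4$ and $U_A$ is thick, a contradiction.

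\emph{Conclusion.} The order of $g$ divides $21$, and only $(3,2)$ and $(7,4)$ remain. If $3$ divides the order, there must be two pairs for $p=3$, since $\sqrt3<1.8$. So at least two angles of $g$ are $\ge1/3$. If $7$ divides the order, the angles include $r,r+\frac17,r+\frac27,r+\frac37$ with $r<\frac1{28}$, and the others have sum $<\frac17$. So only one angle is $\ge1/3$.

Thus the order is $3$ or $7$. If it is $7$, the fixed space of $g$ has codimension $3$ and $d\le\sqrt7<2.87$, which is impossible. If it is $3$, the eigenvalues are $\omega,\omega,1,\dots,1$.
\end{proof}

\section{Elements with two eigenvalues}

The cases left open by Proposition~\ref{spectra} involve elements of order $3$, $4$ or $5$ with two eigenvalues. Groups with such elements are studied in \cite{Huf,Wal}. We give direct proofs of the facts that we need.

If $(1-\xi)P$ preserves $L$ for a root of unity $\xi$, then $g_P=1+(\xi-1)P$ lies in $\widehat G$. For two such projectors, $g_Pg_{P'}^{-1}$ acts on a block with determinant $1$ and trace
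\begin{equation}\label{trace}
2-|1-\xi|^2(1-x).
\end{equation}

\begin{lem}\label{ico}
Suppose that $(1-\zeta)P$ preserves $L$ for some projector $P\ne0,1$. Then $V=W_1\otimes\dots\otimes W_r\otimes W'$ over $\C$, with $r\ge1$, $\dim W_j=2$ and $\dim W'\ge1$. The group $\widehat G$ permutes the factors $W_j$, and for each $j$ it contains an icosahedral group acting on $W_j$ alone. Every such $P$ acts on a single $W_j$.
\end{lem}

\begin{proof}
Let $P,P'$ be two such projectors that do not commute. By Lemma~\ref{aux}, each $x_j$ is $(5\pm\sqrt5)/10$. By (\ref{trace}), $g_Pg_{P'}^{-1}$ has order $6$ or $10$ on each block, and outside the blocks its order divides $5$. Replacing $P'$ by $1-P'$ if necessary, we may assume that order $6$ occurs. The eigenvalues $e(\pm1/6)$ differ from all the others by units. So the sum of the blocks of order $6$ has $d=1$ by Lemma~\ref{upper}, and must be $V$.

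Thus the involutions $\sigma=1-2P$ and $\sigma'=1-2P'$ satisfy $\sigma\sigma'+\sigma'\sigma=\pm2/\sqrt5$. They generate an algebra $\mathcal A\cong M_2(\C)$. The noncommuting elements $g_P,g_{P'}\in\mathcal A$ have order $5$, so projectively they generate an icosahedral group.

The five conjugates $\sigma_j=g_P^j\sigma'g_P^{-j}$ form a regular pentagon, with center $\pm\sigma/\sqrt5$, in the $3$-space of traceless Hermitian elements of $\mathcal A$. Let $\sigma''$ come from a third such projector. If it commutes with two of the $\sigma_j$, it commutes with $\mathcal A$. Otherwise $\tau\mapsto\sigma''\tau+\tau\sigma''$ is scalar-valued on four vertices, hence on the whole $3$-space. If $\sigma''$ commutes with the fifth vertex $\sigma_j$, then $\sigma''=\pm\sigma_j$. If not, this linear function takes the values $\pm2/\sqrt5$ on all five vertices. It then takes the same value on three of them, so it is constant on the pentagon. Its value at $\sigma$ is therefore $\pm2$, and $\sigma''=\pm\sigma$.

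So every $\sigma''$ lies in $\mathcal A$ or commutes with it. Any two of the algebras obtained in this way therefore coincide or commute, and they give the required decomposition.
\end{proof}

\begin{lem}\label{special}
Suppose that $n\ge5$, that $L$ is special, and that $G$ has an exceptional element. Then either $G$ preserves a tensor decomposition, or $n=8$ and some tensor decomposition is preserved by all exceptional elements.
\end{lem}

\begin{proof}
We use a variant of the commutator estimate of \cite[Prop.~29]{KL}. For a unitary $y$ with eigenvalues $e(\theta_j)$, $|\theta_j|\le1/2$, put $\ell(y)=\sum|\theta_j|$. Write an element $g$ of age $<1$ as $\exp(2\pi iT)$, with $T\ge0$ and $\tr T=\age(g)$. Along the path $\exp(2\pi i\tau T)y$, $0\le\tau\le1$, the eigenvalues move counterclockwise, through $\tr T$ turns in total. So $\ell(gy)\le\age(g)+\ell(y)$, and every commutator $y=gxg^{-1}x^{-1}$ has $\ell(y)<2$. If $y=-1$, or if $y$ is conjugate to $-y$, then $\ell(y)\ge n/4$. Neither can therefore happen when $n\ge8$.

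Suppose that $(1-i)P$ preserves $L$. For two conjugates of $P$, each $2x_j-1$ is an algebraic integer with all conjugates in $(-1,1)$, so $x_j=1/2$. Hence any two conjugates of $1-2P\in\widehat G$ generate a $2$-group. By the Baer--Suzuki theorem, $\widehat G$ has a non-scalar normal $2$-subgroup. So it has a non-scalar normal subgroup $E$ that is an elementary abelian $2$-group modulo scalars. The center of $E$ is scalar, and each non-scalar element of $E$ anticommutes with some other element. If $E$ is reducible, $G$ preserves a tensor decomposition. Otherwise $n$ is a power of $2$, so $n\ge8$, and some $x\in E$ does not commute with $g$. Their commutator $y\in E$ is $-1$ or is conjugate to $-y$, which is impossible.

Suppose that $(1-\zeta)P$ preserves $L$, and apply Lemma~\ref{ico}. We are done if $\dim W'>1$, so let $n=2^r\ge8$. Choose $x\in\widehat G$ acting on $W_j$ alone, with trace $0$. If $g$ moved $W_j$, the commutator $y$ would be conjugate to $-y$. So every exceptional $g$ has the form $g_1\otimes\dots\otimes g_r$, with each $g_j$ projectively in an icosahedral group. Then $\age^*(g)\ge2^{r-1}/5$, whence $r=3$.
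\end{proof}

\begin{lem}\label{omega}
Suppose that $n\ge5$ and that $g\in G$ has eigenvalues $\omega,\omega,1,\dots,1$. Then $G$ contains a reflection or preserves a tensor decomposition.
\end{lem}

\begin{proof}
Assume that $G$ contains no reflection. In this proof $U,U',\dots$ denote translates of the $\omega$-eigenplane. We write $g_U,g_{U'},\dots$ for the corresponding conjugates of $g$, and $N$ for the normal subgroup they generate.

\emph{Step 1: if $U$ and $U'$ cross, then $t=2$ and $x_1=x_2=1/3$.} Each $3x_j$ is an algebraic integer with all conjugates in $(0,3)$. By Kronecker's theorem it is $1$, $2$ or $(3\pm\sqrt5)/2$. By (\ref{trace}), $\gamma=g_Ug_{U'}^{-1}$ has order $4$, $6$ or $10$ on the block, respectively. On the complement of the blocks, which is nonzero, its order divides $3$.

The blocks of order $10$ would span a proper subspace with $d=1$, so there are none. If $t=2$, then $\gamma$ is trivial outside the blocks, and order $6$ is excluded in the same way. If $t=1$, then $\gamma^3$ (for $x_1=1/3$) or $(g_Ug_{U'})^3$ (for $x_1=2/3$) has eigenvalues $i,-i,1,\dots,1$. By Lemma~\ref{upper} the block would have $d\le2$, which is impossible.

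Thus two distinct planes either cross and have zero intersection, or are orthogonal, or have commuting projectors and share a line. In the last case we call them \emph{twins}.

\emph{Step 2: twins cross the same planes.} Let $U,U'$ be twins, and suppose that $U''$ crosses $U$ but not $U'$. It is not orthogonal to $U\cap U'$, so it is a twin of $U'$. Hence $U'\subset W=U+U''$. The group $\langle g_U,g_{U''}\rangle$ preserves $U'$. On $W$ it has two irreducible constituents, on each of which $\gamma=g_Ug_{U''}^{-1}$ has eigenvalues $\pm i$. So $g_{U'}\gamma$ has eigenvalues $\pm i\omega,\pm i,1,\dots,1$, and Lemma~\ref{upper} gives $d(W)\le2$. Then $n=5$ and $-\gamma^2$ is a reflection, contrary to assumption.

\emph{Step 3: there are no twins.} Let $U,U'$ be twins, choose $U''$ crossing both, and define $W$ and $\gamma$ as above. Take orthonormal bases $v_0,v_1$ of $U$ and $v_0,v_2$ of $U'$. The squared length of $P_{U''}v$ is $1/3$ for $v=v_2$. It is $2/3$ for unit vectors in $W\cap U^\perp$, and $0$ on $W^\perp$. So $v_2$ is not an eigenvector of $\gamma^2=1-2P_W$, and $\gamma^2U'$ is a third plane containing $v_0$. We thus have orthonormal vectors $v_0,\dots,v_3$ such that the three planes $\langle v_0,v_j\rangle$ are twins. Put $X=\langle v_1,v_2,v_3\rangle$.

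By Step 2, any plane crosses none or all of these three. In the first case its projector $P$ commutes with $P_X$. In the second, each $Pv_j$ has squared length $1/3$, and $Pv_1,Pv_2,Pv_3$ are orthogonal to $Pv_0$. So these three vectors span a line, which lies in $X$ because $3\cdot\frac13=1$, while $Pv_0\in X^\perp$. Again $P$ commutes with $P_X$. Hence $X$ is $N$-stable. But $g_Ug_{U'}^{-1}$ is nontrivial on $X$ and trivial on $X^\perp$, although $V$ is $N$-isotypic.

\emph{Step 4.} We now know that the projection of any of our planes to any other is conformal, that is, a multiple of an isometry. Let $P_0,P_1,\dots$ be projectors onto such planes, with elements $g_0,g_1,\dots$. We claim that every product $P_0P_1\cdots P_jP_0$ is a multiple of $P_0$.

We have $P_0P_2P_0=cP_0$ for some $c\ge0$. Consider $T=P_0P_1P_2P_0$ on the image of $P_0$. It vanishes if $c=0$. Otherwise, note that $T$ and the two operators
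$$
P_0g_1^{\pm1}P_2P_0=c+(\omega^{\pm1}-1)T
$$
are conformal. So the two eigenvalues of $T$ are at equal distances from each of three noncollinear points, and $T$ is scalar. It follows that $P_0P_1P_2\in\C P_0P_2$ whenever $P_0P_2\ne0$. This lets us shorten a product $P_0P_1P_2P_3$ unless $P_0P_2=P_1P_3=0$, and in that case
$$
(\omega-1)P_0P_1P_2P_3=P_0(g_1P_2g_1^{-1})P_3.
$$
The claim follows by induction.

Thus $P_0$, of rank $2$, is a minimal idempotent of the matrix algebra spanned by $N$. So $V$ is the sum of two copies of an irreducible $N$-module, and $G$ preserves the resulting tensor decomposition.
\end{proof}

\begin{say}[Groups containing pseudoreflections]\label{refl}
Suppose that $G$ contains pseudoreflections of a given order, and let $R$ be the normal subgroup they generate. Since $V$ is $R$-isotypic, $R$ is irreducible. If $n\ge5$, then $R$ is primitive: an imprimitive irreducible reflection group of rank $\ge5$ has a non-scalar characteristic abelian subgroup, namely its diagonal subgroup. If the order is $3$ and $n\ge3$, then $R$ is $G_{25}$ or $G_{32}$ by \cite{ST}. In both situations the normalizer of $R$ in $\GL_n(\C)$ is $\C^\times R$, see \cite[Prop.~3.13]{BMM}. So $\bar G=\bar R$.
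\end{say}

To handle tensor products, we need the elements with $\age^*<1/2$. If $n=2$, then $\bar G$ is $\Al_4$, $\Sy_4$ or $\Al_5$, and the nonzero values of $\age^*$ are among $\frac15,\frac14,\frac13,\frac25,\frac12$.

\begin{lem}\label{half}
Suppose that $n\ge3$ and $0<\age^*(g)<1/2$ for some $g\in G$. Then, up to a scalar, one of the following holds:
\begin{enumerate}
\item $g$ has eigenvalues $\omega,1,\dots,1$, and $\bar G$ is $\bar G_{25}$ $(n=3)$ or $\bar G_{32}$ $(n=4)$;
\item $n=4$, $g$ has eigenvalues $\zeta,\zeta,1,1$, and $g$ acts on one factor of a decomposition $\C^2\otimes\C^2$ whose factors are permuted by $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The total weight is now less than $q/2$. So Lemma~\ref{list} leaves only $(4,2)$, $(8,3)$, $(3,2)$, $(5,2)$ and $(7,3)$. The first two give a proper subspace with $d\le\sqrt2$, and the last contradicts (\ref{classical}.a).

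If $q=3$, there is one pair. So $h$ has two eigenspaces, with $d\le\sqrt3$, and is a scalar multiple of a pseudoreflection. Then (\ref{refl}) applies. If $q=5$, there are at most two pairs, and every label has $\delta\ge2$. So $h$ has two eigenspaces, both thick, with $d\le\sqrt5$. Then $n=4$ and Lemma~\ref{ico} applies. A group permuting the factors of $\C^2\otimes\C^2$ has no pseudoreflection of order $3$. So only one prime occurs, and $g=h$.
\end{proof}

We also record an elementary computation. Let $0\le\alpha,\beta\le\frac12$, and let $g$ have eigenvalues proportional to $1,e(\alpha),e(\beta),e(\alpha+\beta)$. Scaling each eigenvalue to $1$ in turn, we find
\begin{equation}\label{twotwo}
\age^*(g)=2\alpha+2\beta\ \text{ if }\alpha+\beta<\tfrac12,\qquad \age^*(g)\ge1\ \text{ otherwise}.
\end{equation}
The only multiples of age $<1$ have angles $\tau,\tau+\alpha,\tau+\beta,\tau+\alpha+\beta$ with $\tau\ge0$.

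\begin{prop}\label{tensor}
Suppose that $n\ge5$, that $G$ preserves a tensor decomposition, and that $G$ has an exceptional element. Then $n=6$ or $8$. If $\bar G$ is generated by exceptional elements, it appears in Table 1.
\end{prop}

\begin{proof}
Let the factors have dimensions $n_1\le n_2$, so that $n_2\ge3$. The projections $\bar G_j\subset\PGL_{n_j}(\C)$ are primitive. If $g_1\otimes g_2$ is exceptional, then $\age^*(g_1)<1/n_2$ and $\age^*(g_2)<1/n_1$. By Lemma~\ref{half}, $n_1=2$ and $n_2\le4$.

One of $g_1,g_2$ must be scalar. Otherwise, apply (\ref{twotwo}) with $\alpha\ge\frac15$. In case (1) of Lemma~\ref{half} we find an invariant $4$-space on which $\age^*\ge1$. In case (2) we find two complementary ones, each with $\age^*\ge\frac45$.

So if $\bar G$ is generated by exceptional elements, then $\bar G=\bar G_1\times\bar G_2$, with the factors generated by elements satisfying the above bounds. If $n_2=3$, then $\bar G_1$ is $\Sy_4$ or $\Al_5$, and the second factor is $\bar G_{25}$. If $n_2=4$, then $\bar G_1=\Al_5$, and the second factor is $\bar G_{32}$ or, by Lemma~\ref{ico}, $\Al_5\times\Al_5$.
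\end{proof}

\begin{say}[Proof of Theorem~\ref{one}]\label{pfone}
Let $n\ge5$, and let $G$ have an exceptional element. By Proposition~\ref{spectra} and Lemmas~\ref{special} and \ref{omega}, there are three possibilities. If $G$ contains a reflection, it is of reflection type by (\ref{refl}). If $G$ preserves a tensor decomposition, then $n=6$ or $8$ by Proposition~\ref{tensor}. Otherwise $n=8$, and all exceptional elements preserve a tensor decomposition. This proves the theorem.

If moreover $\bar G$ is generated by exceptional elements, the third possibility reduces to the second. So $G$ is then of reflection type or appears in Table 1.\qed
\end{say}

\section{Imprimitive groups and small dimensions}

We start from an observation in \cite[Prop.~26]{KL}.

\begin{lem}\label{transp}
Let $g$ have age $<1$ and permute the summands of $V=\bigoplus V_j$ nontrivially. Then $g$ interchanges two summands of dimension $1$ and preserves the others. Moreover $\age(g^2)<1$.
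\end{lem}

\begin{proof}
A cycle of length $l$ on summands of dimension $c$ contributes at least $c(l-1)/2$ to the age. This gives the first claim. The angles are then $r,r+\frac12,r_3,\dots,r_n$ with $2r+\sum r_j<\frac12$, which gives the second.
\end{proof}

\begin{prop}\label{imprim}
Theorem~\ref{main} holds for imprimitive groups. Those that occur are monomial, with $\Sy_n$ as a quotient.
\end{prop}

\begin{proof}
In dimension $2$ every group is of reflection type, so let $n\ge3$. Assume that $\bar G$ is generated by exceptional elements. By Lemma~\ref{transp}, $G$ is monomial. Its image in $\Sy_n$ is transitive and generated by transpositions, so it is $\Sy_n$.

Replace $G$ by $\C^\times G$, and let $D$ be its diagonal subgroup. The ratios of the entries of elements of $D$ form a finite group $\mu_m$. Taking commutators with lifts of transpositions, we see that $D$ contains all elements of $\mu_m^n$ with $\psi=0$. Hence $D\cap\mu_m^n$ is defined by $\psi\equiv0\bmod k$ for some $k$ dividing $m$. As $D$ contains the scalar $e(1/m)$, $k$ also divides $n$.

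Let $s\in G$ lift $(1\,2)$, with diagonal entries $c_3,\dots,c_n$. For $i,j\ge3$, its commutator with a lift of $(i\,j)$ has entries $c_i/c_j$ and $c_j/c_i$ in positions $i,j$, and $1$ in the other positions $\ge3$. So all $c_i/c_j$ lie in $\mu_m$, except possibly when $n=4$ and $(c_3/c_4)^m=-1$.

\emph{First case: all $c_i/c_j$ lie in $\mu_m$.} Multiplying by elements of $D$ and rescaling the basis, we can lift each $(j\ j{+}1)$ to $\left(\begin{smallmatrix}0&\epsilon_j\\1&0\end{smallmatrix}\right)$, extended by the identity. The square of this lift lies in $D$, so $\epsilon_j\in\mu_m$. Thus $G=\C^\times H$ with $H=G\cap G(m,1,n)$. On $H$, the map $\psi$ modulo $k$ factors through a homomorphism $\Sy_n\to\Z/k\Z$. If this is trivial, $H$ is the reflection group $G(m,k,n)$. Otherwise $k$ is even and $H=G^-(m,k,n)$.

If $k<m$, then $G^-(m,k,n)$ contains the lift $s$ of $(1\,2)$ with $\epsilon_1=e(k/2m)$, whose age is $\frac12+\frac k{2m}<1$. The normal closure of $s$ contains the diagonal elements with $\psi=0$, and $\psi(s^2)=k$. So it is the whole group.

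If $k=m$, then $H\subset\SL_n(\C)$. Suppose that $g\in e(\tau)H$ is exceptional and lifts a transposition. Write its angles as in Lemma~\ref{transp}, scaled so that one of them is $0$. Then $r_j\equiv\tau$ and $2r\equiv2\tau$ modulo $1/m$, so $2\tau\in\frac1m\Z$. As $m$ divides $n$, we get $\det g=\pm1$, so $2r+\sum r_j=0$. Then $\tau\in\frac1m\Z$ and $\det g=1$, although $g$ is a reflection. So $k=m$ does not occur.

\emph{Second case: $n=4$ and $(c_3/c_4)^m=-1$.} We may take $c_3=1$ and $c_4=e(1/2m)$. Then $s^2=\diag(\epsilon,\epsilon,1,e(1/m))$ lies in $D$. So $k$ is odd, and $k=1$. Thus $G$ is the full preimage of its image under the entrywise $m$th power map. That image is a projective representation of $\Sy_4$ induced from a line stable under $\Sy_3$. The Schur multiplier of $\Sy_4$ has order $2$, and the linear characters of $\Sy_3$ extend to $\Sy_4$. So there are just two such representations up to scalars and diagonal conjugation: the permutation representation, where $c_3=c_4$, and the one given by $\GL_2(\F_3)$. Hence $G=\C^\times G^\times(m)$.

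If $m=1$, the lifts of transpositions have eigenvalues proportional to $1,1,-1,-1$, and are not exceptional. If $m\ge2$, take $\epsilon=1$. Then $s$ has age $\frac12+\frac1{2m}<1$, and its class generates $\bar G$, since $s^2=\diag(1,1,1,e(1/m))$.

Finally, the groups in (1) and (2) of Theorem~\ref{main} are irreducible, since $D$ acts on the coordinate lines by distinct characters. A pseudoreflection lifting a transposition has $c_3=\dots=c_n=1$, and the product of its nonzero entries is $1$. Neither $\C^\times G^-(m,k,n)$ nor $\C^\times G^\times(m)$ contains such a matrix, so these groups are not of reflection type.
\end{proof}

\begin{say}[Proof of Theorem~\ref{main}]\label{pfmain}
Pseudoreflections are exceptional. The four groups of Table 1 with $n\ge6$ are irreducible, are generated by exceptional elements acting on single factors, and contain no pseudoreflections up to scalars. They have no quotient $\Sy_n$, so they are primitive. By Proposition~\ref{imprim} and (\ref{pfone}), it remains to treat the primitive groups with $n=3,4$.

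For $n=3$, they are $\Al_5$, $\Al_6$, $\PSL_2(7)$ and $\bar G_{25}$, which are of reflection type, and $3^2{:}4$ and $3^2{:}Q_8$, which are not \cite{Bli,ST}. The last two are generated by their elements of order $4$. These have eigenvalues proportional to $1,i,-1$, and are exceptional.

For $n=4$, Blichfeldt's $30$ groups (\cite[Ch.~VII]{Bli}, see also \cite[App.~A]{CS2}) are:
\begin{enumerate}
\item[(a)] the $12$ groups between $X\times Y$ and its normalizer, where $X,Y\in\{\Al_4,\Al_5\}$ act on $\C^2\otimes\C^2$;
\item[(b)] the $9$ groups $2^4.H\subset2^4.\Sy_6$, where $5$ divides $|H|$;
\item[(c)] $\Al_5$ and $\Sy_5$ (each in two ways), $\Al_6$, $\Sy_6$, $\Al_7$, $\PSL_2(7)$ and $\PSp_4(3)$.
\end{enumerate}

\emph{Type} (a). By (\ref{twotwo}), an element acting on one factor is exceptional iff its projective order exceeds $2$. If $g_1\otimes g_2$ is exceptional and neither component is scalar, then $\{\alpha,\beta\}$ is $\{\frac15,\frac15\}$ or $\{\frac15,\frac14\}$. In that case both components lie in $\bar G$ and are exceptional. So if $\bar G$ preserves the factors, we obtain exactly the six products of Table 1.

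An element $g$ interchanging the factors has eigenvalues proportional to $\pm1$, $e(\pm\alpha/2)$, where $\alpha$ is the value of $\age^*$ on either component of $g^2$. It is exceptional iff $\frac12+2\alpha<1$, that is, iff $\alpha=0$ or $\frac15$. Then $g^5$ is a reflection up to a scalar, and we may take it to be the flip of the factors. The groups containing the flip are $\Al_4\wr2$, $\bar G_{28}$, $\Sy_4\wr2$ and $\Al_5\wr2=\bar G_{30}$. All four are generated by exceptional elements.

\emph{Type} (b). The group $2^4.\Sy_6$ contains $\Sy_4\wr2$ as the preimage of $\Sy_3\wr2$. We choose the identification with $\Sy_6$ so that the two factors $\Sy_3$ permute $\{1,2,3\}$ and $\{4,5,6\}$. This subgroup meets every class of $\Sy_6$ except the $4$-cycles and the $5$-cycles. By type (a), its exceptional elements have eigenvalues proportional to
$$
(1,1,i,i),\qquad(1,1,\omega,\omega),\qquad(1,1,1,-1),
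$$
and lie over transpositions, $3$-cycles and triple transpositions respectively.

An element $g$ over a $4$-cycle preserves a maximal isotropic subspace of $2^4$, so it permutes the four joint eigenlines. It does so nontrivially, since otherwise its image in $\Sy_6$ would have order $\le2$. If $g$ were exceptional, then $g^2$ would be too, by Lemma~\ref{transp}. But $g^2$ lies over a double transposition. The elements of $2^4.\Sy_6$ over $5$-cycles are all conjugate. So their eigenvalues are proportional to $\zeta,\zeta^2,\zeta^3,\zeta^4$, and $\age^*=6/5$.

Since $H$ acts irreducibly on $2^4$, the group $2^4.H$ is generated by exceptional elements iff $H$ is generated by elements of the three cycle types above. So $H$ is $\Al_5$ or $\Sy_5$ fixing a letter, or $\Al_6$, $\PGL_2(5)$ or $\Sy_6$. Only the last two give groups with reflections, namely $\bar G_{29}$ and $\bar G_{31}$.

\emph{Type} (c). In the two groups $\Al_5$ and in $\PSL_2(7)$, the angles of the nontrivial elements are, up to translation,
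$$
\tfrac12(0,0,1,1),\quad\tfrac13(0,0,1,2),\quad\tfrac14(0,1,2,3),\quad\tfrac15(1,2,3,4),\quad\pm\tfrac17(0,1,2,4).
$$
None of these is exceptional. One group $\Sy_5$ is a Weyl group, and $\PSp_4(3)=\bar G_{32}$.

The group $\Sy_6$ embeds in $\mathrm{SO}_5$ by its standard representation twisted by the sign, and acts through the spin representation. A rotation through $2\pi\alpha$ and $2\pi\beta$ has spin eigenvalues as in (\ref{twotwo}). For an odd permutation, either one of $\alpha,\beta$ is $\frac12$, or $\{\alpha,\beta\}=\{\frac16,\frac13\}$. So odd permutations are not exceptional. This excludes $\Sy_6$ and the second group $\Sy_5$, which it contains. A $3$-cycle has $(\alpha,\beta)=(\frac13,0)$ and is exceptional. So the simple groups $\Al_6\subset\Al_7$ occur.

We have found $19$ groups in dimension $4$. Six of them come from the six primitive reflection groups of rank $4$, and the other $13$ are those of Table 1.\qed
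\end{say}

\section{Examples}

We first construct the five pairs of Corollary~\ref{basic}; compare the examples in \cite{KL,GT}.

Let $\bar G$ be $2^4.\Al_5$, $2^4.\Al_6$, $\Al_6$ or $\Al_7$. Let $G_0\subset\SL_4(\C)$ be the perfect group with this image, and put $G=\mu_3\times G_0$. The group $G_0$ has elements with eigenvalues $\omega,\omega,\omega^2,\omega^2$, so $G$ has non-scalar elements of age $2/3$. Let $g\in G$ be any non-scalar element of age $<1$. By (\ref{pfmain}) its normal closure maps onto $\bar G$, and so contains $G_0$. Since $\det g\ne1$, that normal closure is $G$.

For $\bar G=2^4.\Sy_5$, the exceptional elements over transpositions form a single conjugacy class. Let $G$ be generated by their lifts with eigenvalues $1,1,i,i$. All determinants in $G$ are $\pm1$, so a non-scalar element of age $<1$ has age $1/2$. By (\ref{pfmain}) it is one of these lifts. This is the pair found in \cite{KL}.

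\begin{say}[Proof of Corollary~\ref{basic}]
Let $(G,V)$ be basic and not of reflection type. If $G$ is imprimitive, take $g$ as in Lemma~\ref{transp}. Then $g^2$ is diagonal of age $<1$, so it must be scalar. Hence all $r_j$ equal $r$, and $g$ is a multiple of a reflection, a contradiction. So $\bar G$ appears in Table 1. Let $g\in G$ be non-scalar of age $<1$.

If $n=3$, then $g$ has angles $\tau,\tau+\frac14,\tau+\frac12$ with $\tau<\frac1{12}$. So $g^2$ has age $<1$, and its class does not generate $G$. If $n=6$ or $8$, then $g$ acts on one tensor factor, and its class does not generate $G$. In $\Al_4\wr2$ and $\Sy_4\wr2$, the element $g$ either preserves the factors or is a multiple of a reflection, and again its class does not generate $G$.

If $\bar G$ is one of the six products, then $g=g_1\otimes g_2$ with neither component scalar. We may take $g_1\in\SL_2(5)$, with eigenvalues $e(\pm1/10)$. As $\SL_2(5)$ is perfect, $g_1\otimes1\in G$. So $1\otimes g_2\in G$. By the remark after (\ref{twotwo}) it has the same age as $g$, and its class does not generate $G$. Only the five groups above remain.\qed
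\end{say}

The proof of Proposition~\ref{imprim} shows that each group in the two infinite families is projectively generated by one conjugacy class of elements of age $<1$. So the finiteness in \cite[Thm.~8]{KL} depends on requiring \emph{every} such class to generate. If only one class is required to do so, there are infinitely many exceptions in each even dimension $n\ge4$.

Table 1 shows that Theorem~\ref{one} fails for $n=3,4,6,8$. For further examples, take any primitive group of degree $3$ or $4$ and form its tensor product with $\mu_5\times\SL_2(5)\subset\GL_2(\C)$. The element $1\otimes\diag(\zeta,1)$ then has age $3/5$ or $4/5$.

Finally, Theorem~\ref{iso} can be sharp. In $G_{32}$ there are elements with eigenvalues $\omega,1,1,1$ and $i,-i,1,1$. So Lemma~\ref{upper} gives $d_1=\sqrt3$ and $d_2=2$, and equality holds for every $c$. In the Weyl group $\Sy_{n+1}$, a cycle of length $c+1$ gives $d_c\le c+1$, which is the limit of the lower bound as $n\to\infty$.

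\end{document}
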